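# Inference with Linked Loci: Asymptotic Behavior of the Block-Jackknife $t$-Statistic under the Coalescent with Recombination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Genome-wide statistics are usually compared with a normal law after division by a block-jackknife standard error. We find the limit distribution of this $t$-statistic under the coalescent with recombination, as the genome length $L$ grows. The statistic is any weighted count of variable sites, and the model allows size changes, population splits and migration. Apart from one degenerate case involving migration, the count is asymptotically normal at rate $\sqrt L$ or $\sqrt{L\log L}$. At the second rate, the variance of the limit can be half the actual variance, and the jackknife can be inconsistent. We determine which block lengths give valid inference, and we give two corrections that work at both rates.

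**Keywords:** Ancestral recombination graph, Dependency graph, Block jackknife, Composite likelihood, Degrees of freedom.

**MSC codes:** 60F05, 62F12, 92D10.

## 1 Introduction

Over the past two decades, population genetics has come to rely on sums taken over all the variable sites of a few genomes. Estimates of diversity, tests for admixture and composite likelihoods for demographic history are built from such sums. Sites that share ancestors are dependent, so standard errors are computed from blocks of the genome and combined with normal critical values (Green et al., 2010; Patterson et al., 2012; Coffman et al., 2016).

We study this procedure under the standard model of the field, the coalescent with recombination (Hudson, 1983; Griffiths and Marjoram, 1997). In this model the genealogies along the genome do not form a Markov process. Their correlations can decay like the inverse of distance, which is too slow for the usual central limit theorems under mixing.

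We prove a central limit theorem and find the limit of the jackknife $t$-statistic. For the number of segregating sites in one population, standardizing by the true standard deviation gives the limit $N(0,1/2)$. With blocks of length $L^\gamma$, the jackknife is then valid exactly when $\gamma\ge 1/2$. With migration, it can fail for every $\gamma<1$.

Our framing, a robust $t$-statistic under two asymptotic frameworks, follows the analysis of dyadic data by Tabord-Meehan (2019). There, observations are dependent only if they share a unit. Counting connected pairs gives the variance, counting connected quadruples controls its estimator, and studentizing removes a rate that the researcher does not know. Here the observations are loci and the units are ancestral lineages, so the dependency graph is random and changes over time. Similar counts appear in our moment bounds. A martingale limit theorem replaces the theorem of Janson (1988), which requires a fixed graph.

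Earlier work gives second moments and laws of large numbers. Hudson (1983) and Pluzhnikov and Donnelly (1996) study variances, and the order $L\log L$ in one population is known from their two-locus formulas. Fearnhead (2003) and Wiuf (2006) prove consistency of composite likelihood estimators; see the review by Larribe and Fearnhead (2011). Depperschmidt et al. (2015) prove that the sequence of genealogies is mixing, and Jenkins et al. (2015) approximate loosely linked loci. Carmi et al. (2014) apply renewal theory to Markov approximations for two genomes. We know of no earlier limit distribution for these sums under the full model as $L\to\infty$.

Section 2 describes the model and two asymptotic frameworks. Section 3 states the limit theorems, Section 4 gives examples and corrections, and Section 5 concludes. The proofs are in the appendix.

## 2 Setup of the Model and Asymptotic Frameworks

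### 2.1 The Model

We sample $n\ge2$ chromosomes, each a copy of $[0,L]$, from finitely many populations, called demes. Chromosome $i$ comes from deme $k_i$. Everything except $L$ is fixed, and time $t$ runs backwards.

A *lineage* $\alpha$ lives in a deme. It assigns to each locus $x$ the set $A_\alpha(x)$ of sampled chromosomes that inherit $x$ from it, and it *carries* $x$ if this set is nonempty. At time zero there is one lineage for each chromosome. The dynamics are as follows.

- **Recombination.** Each lineage is cut at $x$ at rate $dx$, for $x$ between the extreme loci it carries. Its two parts become separate lineages in the same deme.
- **Coalescence.** Each pair of lineages in deme $k$ merges at rate $\lambda_k(t)$, and their sets are united at every locus.
- **Migration.** Each lineage moves from deme $k$ to deme $l$ at rate $\nu_{kl}(t)$.
- **Mutation.** Mutations fall on each lineage at rate $\theta\,dx\,dt$. A mutation at $x$ on $\alpha$ has carrier set $A_\alpha(x)$.

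Let $(\mathcal F_t)$ be the filtration of this process. For a finite set $I$ of loci, let $\xi^I_t$ be the restriction to $I$ of the lineages that carry a locus of $I$. This is a finite Markov chain with respect to $(\mathcal F_t)$, and its law is invariant under translation of $I$. In particular, $\xi_t^x$ is a partition of $\{1,\dots,n\}$ with a deme attached to each part. The restriction of the process to a subinterval is a shorter copy of the model.

**Assumption 2.1.** The rates are bounded, right-continuous, and Lipschitz between finitely many epoch times, the first of which is $t_1>0$. At an epoch time, demes may be merged deterministically. From any time and any admissible state, $\xi^x$ has more than one part after a further time $u$ with probability at most $Ce^{-cu}$.

Fix a real weight $w(A)$ for each subset of the sample, with $w(\emptyset)=w(\{1,\dots,n\})=0$. Let $S(J)$ be the total weight of the carrier sets of the mutations in an interval $J$. Write $S_L=S([0,L])$ and $ES_L=\mu L$. We assume that $S_L$ is not almost surely zero. Every linear function of the site frequency spectrum has this form.

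Divide $[0,L]$ into $m$ blocks $J_1,\dots,J_m$ of length $B=L/m$. The delete-one-block jackknife variance and its $t$-statistic are
$$\hat V_m=\frac m{m-1}\sum_{j=1}^m\Big(S(J_j)-\frac{S_L}m\Big)^2,\qquad T_m=\frac{S_L-\mu L}{\sqrt{\hat V_m}} .$$

### 2.2 A Key Identity for our Central Limit Theorem

Define
$$g_t(\xi)=\theta\,E\Big[\int_t^\infty\sum_{A\in\xi_u^x}w(A)\,du\ \Big|\ \xi_t^x=\xi\Big].$$
This function is bounded, is Lipschitz in $t$ within each epoch, and vanishes on partitions with one part. By the Markov property, the martingale $M_t(J)=E[S(J)\mid\mathcal F_t]-\mu|J|$ equals the weight of the mutations in $J$ up to time $t$, plus $\int_J(g_t(\xi^x_t)-\mu)\,dx$.

The martingale has finite variation on compact intervals. It does not jump at recombinations or at epoch times. Call a possible coalescence or migration at time $t$ an *event* $e$. Let $\rho_e$ be its rate, and let $\Delta_e(x)$ be the change it would make in $g_t(\xi^x_t)$. Put
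$$q_t(x,y)=\sum_e\rho_e\Delta_e(x)\Delta_e(y),\qquad p_t(x,y)=\sum_e\rho_e|\Delta_e(x)\Delta_e(y)|,$$
and $z_t(x)=\theta\sum_{A\in\xi^x_t}w(A)^2$. The predictable covariation is then
$$\frac d{dt}\langle M(J),M(J')\rangle_t=\int_{J\cap J'}z_t(x)\,dx+\int_J\int_{J'}q_t(x,y)\,dy\,dx. \tag{1}$$

Join two loci at time $t$ if some lineage carries both. This is our dependency graph: $q_t$ and $p_t$ vanish off its edges. Without migration, they vanish unless the loci share two lineages. Both are bounded functions of $\xi_t^{\{x,y\}}$. We write $\bar q_t(r)$ and $\bar p_t(r)$ for their expectations when $|x-y|=r$.

### 2.3 Asymptotic Frameworks

Let $\xi_0$ be the initial one-locus state. Let $\Delta_t(i,j)$ be the change in $g_t(\xi_0)$ when $i$ and $j$ merge. Let $\Delta_t(A\to l\mid\xi)$ be the change in $g_t(\xi)$ when the part $A$ moves to deme $l$. For $t<t_1$, define
$$a_1(t)=\sum_{i}\sum_{l\ne k_i}\nu_{k_il}(t)\,\Delta_t(\{i\}\to l\mid\xi_0)^2,\qquad a_2(t)=\sum_{i<j:\,k_i=k_j}\lambda_{k_i}(t)\,\Delta_t(i,j)^2 .$$
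For all $t$, define
$$\beta(t)=\sum_{k\ne l}\nu_{kl}(t)\lambda_k(t)\Big(E\sum_{A\in\xi^x_t\text{ in deme }k}\Delta_t(A\to l\mid\xi^x_t)\Big)^2 .$$
Finally, set
$$a=2a_1(0)+a_2(0),\qquad b=2\int_0^\infty\beta(t)\,dt .$$
Both constants depend only on the one-locus model. The first measures the effect of very recent events, which act on long unbroken segments. The second measures the effect of distant loci that meet in an ancestor and migrate together.

**Assumption 2.2 (AF1).** There is no migration, and $a=0$.

**Assumption 2.3 (AF2).** $a+b>0$.

Every statistic in a model without migration satisfies one of the two. The only case left out is that of migration with $a=b=0$.

### 2.4 The Rate of Growth of $\operatorname{Var}(S_L)$

**Proposition 2.1.** For every $w$,
$$\operatorname{Var}(S_L)=(a+b+o(1))L\log L .$$
Under AF1, $\operatorname{Var}(S_L)/L$ converges to
$$\sigma^2=\int_0^\infty Ez_t(x)\,dt+2\int_0^\infty\!\!\int_0^\infty\bar q_t(r)\,dr\,dt\in(0,\infty).$$

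## 3 Asymptotic Properties of $T_m$

We treat the numerator first and the denominator second. For $\gamma\in[0,1]$, let
$$\Gamma(\gamma)=a\min(\gamma,\tfrac12)+b\gamma .$$
Set $s_L^2=\sigma^2L$ under AF1 and $s_L^2=\Gamma(1)L\log L$ under AF2.

### 3.1 Asymptotic Normality

**Proposition 3.1.** Under AF1 or AF2, $(S_L-\mu L)/s_L\xrightarrow{d}N(0,1)$.

**Remark 3.1.** Under AF2, $s_L^2$ contains $a/2$ where the variance contains $a$. The missing half comes from events more recent than about $L^{-1/2}$, which are large but too rare to affect the limit. Bálint et al. (2011) describe the same doubling of the variance for billiards with cusps.

**Remark 3.2.** Let $\mathbf S_L$ be a vector of our statistics, with weights $\mathbf w$ and mean $\boldsymbol\mu L$. Let $h$ be twice continuously differentiable near $\boldsymbol\mu$. By Proposition 2.1,
$$h(\mathbf S_L/L)-h(\boldsymbol\mu)=\nabla h(\boldsymbol\mu)\cdot(\mathbf S_L/L-\boldsymbol\mu)+O_p(L^{-1}\log L).$$
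Hence $h(\mathbf S_L/L)$ is asymptotically normal whenever the weight $\nabla h(\boldsymbol\mu)\cdot\mathbf w$ meets our assumptions. This covers ratio statistics. It also covers composite likelihood estimators that are smooth functions of the frequency spectrum.

### 3.2 Consistency of $\hat V_m$

**Proposition 3.2.** Let $m\to\infty$ and $B\to\infty$.

1. Under AF1, $\hat V_m/L\xrightarrow{p}\sigma^2$.
2. Under AF2, if $\log B/\log L\to\gamma$, then $\hat V_m/(L\log L)\xrightarrow{p}\Gamma(\gamma)$.

### 3.3 Asymptotic Normality of $T_m$

The two propositions combine to give the main result.

**Theorem 3.1.** Suppose that Assumption 2.1 holds, $m\to\infty$ and $B\to\infty$.

1. Under AF1, $T_m\xrightarrow{d}N(0,1)$.
2. Under AF2, if $\log B/\log L\to\gamma>0$, then
$$T_m\xrightarrow{d}N\Big(0,\ \frac{a/2+b}{a\min(\gamma,1/2)+b\gamma}\Big).$$
If $\gamma=0$, then $|T_m|\to\infty$ in probability.

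Under AF2, normal critical values are therefore correct exactly when $\gamma=1$, or when $b=0$ and $\gamma\ge1/2$. In all other cases the confidence intervals are too short.

## 4 Examples and Two Corrections

### 4.1 Designs with Different Rates

**One population.** Take $\lambda=1$, and let $S_L$ count the segregating sites. On a partition with $k$ parts, $g=2\theta\sum_{j<k}1/j$. Hence $a=2\theta^2n/(n-1)$ and $b=0$, and
$$\frac{S_L-ES_L}{\sqrt{\operatorname{Var}(S_L)}}\xrightarrow{d}N(0,1/2).$$
With $B=L^{1/4}$, a nominal 95% jackknife interval has limiting coverage of about 83%.

**A population tree.** Take one chromosome from each of four demes that merge along a tree, without migration. The numerator of the ABBA–BABA statistic has $w(\{2,3\})=1$, $w(\{1,3\})=-1$, and all other weights zero. No two sampled chromosomes share a deme, so AF1 holds. The customary test is valid whenever $B\to\infty$ and $m\to\infty$.

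**Two islands.** Take two demes with $\lambda=1$ and symmetric migration at rate $\nu>0$. Count the differences between two chromosomes from the same deme. Separating the two lineages raises $g$ by $\theta/\nu$, so $\beta$ is positive near zero and $b>0$. The jackknife undercovers for every $\gamma<1$.

### 4.2 Corrections that Need No Knowledge of the Rate

The first correction uses few blocks and Student critical values, in the spirit of Ibragimov and Müller (2010). The second extrapolates from two block lengths.

**Proposition 4.1.** Under AF1 or AF2:

1. If $m\ge2$ is fixed, then $T_m\xrightarrow{d}t_{m-1}$.
2. If $\hat V^*=2\hat V_{\lfloor L^{1/4}\rfloor}-\hat V_{\lfloor L^{1/2}\rfloor}$, then $\hat V^*/s_L^2\xrightarrow{p}1$, and so $(S_L-\mu L)/\sqrt{\hat V^*}\xrightarrow{d}N(0,1)$.

## 5 Conclusion

We have found the limit laws of genome-wide site statistics and of their jackknife $t$-statistics. A researcher who cannot rule out AF2 should use few long blocks with $t_{m-1}$ critical values, or the estimator $\hat V^*$. Under AF2 the relevant terms are separated only by logarithms, and we make no claim about accuracy at a given genome length.

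Three problems remain open here: migration with $a=b=0$, instantaneous pulses of admixture, and statistics built from pairs of sites.

## Appendix

Constants $C$ and $c$ depend only on the model and on $w$. Subscripts indicate further dependence.

### A.1 Counting Shared Lineages

Let $D_t(x,y)$ and $D_t(x,y,z)$ count the lineages that carry all the listed loci. Both are at most $n$. The next estimates are of the kind used in the loose-linkage work cited in Section 1. Logarithmic clustering of ancestral material is studied by Lambert et al. (2021).

**Lemma A.1.** Let $x<y<z$, $r=y-x$ and $r'=z-y$, and write $D=D(x,y)$. From any state at any time, after a further time $u>0$,
$$ED\le C\Big(e^{-ru}+\frac1{1+r}\Big),\qquad ED(D-1)\le C\Big(e^{-ru}+\frac1{(1+r)^2}\Big),$$
$$ED(x,y,z)\le\frac{C_u}{(1+r)(1+r')} .$$

*Proof.* We may assume $r,r'\ge1$. Otherwise the bounds are trivial or follow from the first one.

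Recombination lowers $D$ by one at rate $rD$. Coalescence raises it by one at a bounded rate, and nothing else raises it. Therefore
$$\frac d{du}ED\le-rED+C,\qquad \frac d{du}ED(D-1)\le-2rED(D-1)+C\,ED .$$
Integrating gives the first two bounds.

A lineage carrying all three loci is destroyed by recombination at rate $r+r'$. It can be created only from a lineage that carries two of them. With $r_*=\min(r,r')$, this gives
$$ED(x,y,z)\le ne^{-(r+r')u}+C\int_0^ue^{-(r+r')(u-v)}\big(e^{-r_*v}+r_*^{-1}\big)\,dv .$$
Split the integral at $u/2$ and use $(r+r')r_*\ge rr'$. ∎

We have $p_t\le CD_t$ in general, and $p_t\le CD_t(D_t-1)$ without migration. Also, $p_t(x,y)=0$ once $\xi^x$ has one part. For $t\ge1$ we condition on $\mathcal F_{t-1}$ and use Assumption 2.1. This yields, for all $t$,
$$\bar p_t(r)\le Ce^{-ct}\big(e^{-rt}+(1+r)^{-\kappa}\big), \tag{2}$$
with $\kappa=1$ in general and $\kappa=2$ without migration.

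**Lemma A.2.** Let $I$ and $I'$ each contain at most two loci, and let their convex hulls be at distance $d\ge0$. Let $f$ and $f'$ be functions of $\xi^I_t$ and $\xi^{I'}_t$, bounded by one. Then
$$|\operatorname{Cov}(f,f')|\le\frac{C(1+t)}{1+d}.$$
Suppose in addition that $d>0$, that $I=\{x,y\}$ with $|x-y|=r$, and that $f=0$ whenever $D_t(x,y)=0$. Then
$$|\operatorname{Cov}(f,f')|\le\frac{C_t}{(1+d)(1+r)} .$$

*Proof.* Assume $d>0$, since the first bound is otherwise trivial. The martingales $U_u=E[f\mid\mathcal F_u]$ and $U'_u=E[f'\mid\mathcal F_u]$ are functions of $(u,\xi_u^I)$ and $(u,\xi_u^{I'})$ respectively. The covariance is the expected sum of the products of their simultaneous jumps.

A recombination point cannot lie in both hulls. A simultaneous jump therefore requires a migration or coalescence of a lineage that carries loci from both sets. By Lemma A.1, such jumps have expected rate at most $C(e^{-du}+(1+d)^{-1})$. Integrating over $[0,t]$ gives the first bound.

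In the second case, Lemma A.1 also gives $|U_u|\le C(e^{-r(t-u)}+(1+r)^{-1})$ in every state. Multiply the two estimates and integrate separately over $[0,t/2]$ and $[t/2,t]$. ∎

**Lemma A.3.**

1. For $t<t_1$, uniformly in $r$, both $\bar q_t(r)$ and $\bar p_t(r)$ equal $a_1(t)e^{-rt}+a_2(t)e^{-2rt}+O(t)$.
2. If $t>0$ is not an epoch time, then $r\bar q_t(r)\to\beta(t)$ as $r\to\infty$.

*Proof.* (1) The two-locus chain has at most $2n$ lineages. With probability $1-O(t)$, it agrees up to time $t$ with the chain in which only recombination acts. In that chain the initial lineages remain unbroken independently, each with probability $e^{-rt}$.

(2) States with $D_t\ge2$ contribute $O(r^{-2})$. A state $\eta$ with $D=1$ is specified by the one-locus states $\xi,\xi'$ and by the linked parts $A\in\xi$, $A'\in\xi'$, which lie in a common deme $k$.

Consider the forward equation for $P_u(\eta)$ on a short interval ending at $t$. Recombination leaves $\eta$ at rate $r$. The only transition into $\eta$ from a state with $D=0$ is the merger of $A$ and $A'$. By Lemmas A.1 and A.2, that state has probability $P(\xi^x_u=\xi)P(\xi^x_u=\xi')+O(1/r)$. All remaining flows are $O(1/r)$, including recombination from states with $D=2$. Thus
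$$\frac d{du}P_u(\eta)=-rP_u(\eta)+\lambda_k(u)P(\xi^x_u=\xi)P(\xi^x_u=\xi')+O(1/r).$$
It follows that $rP_t(\eta)\to\lambda_k(t)P(\xi^x_t=\xi)P(\xi^x_t=\xi')$. In state $\eta$,
$$q_t=\sum_{l\ne k}\nu_{kl}(t)\,\Delta_t(A\to l\mid\xi)\,\Delta_t(A'\to l\mid\xi').$$
Summing over $\eta$ gives $\beta(t)$. ∎

Under AF1 we have $a_1=0$ and $a_2(t)=O(t)$. For small $t$, Lemma A.3 and (2) then give
$$\bar p_t(r)\le C\min(t,e^{-rt})+C(1+r)^{-2}.$$
The integral of this bound in $r$ is $O(\log(1/t))$. Using (2) for the other times, we obtain
$$\int_0^\infty\!\!\int_0^\infty\bar p_t(r)\,dr\,dt<\infty\qquad\text{under AF1.} \tag{3}$$

### A.2 The Predictable Variation

Put $t_0=0$ under AF1 and $t_0=L^{-1/2}(\log L)^{1/4}$ under AF2. Define
$$N^j_t=M_{t\vee t_0}(J_j)-M_{t_0}(J_j),\qquad Q=\sum_{j=1}^m\langle N^j\rangle_\infty .$$
A given locus sees an event before $t_0$ with probability $O(t_0)$, and $g$ is Lipschitz in $t$. Including the mutations before $t_0$, we get
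$$\sum_jE|M_{t_0}(J_j)|\le CLt_0=o(s_L). \tag{4}$$

**Lemma A.4.** Let $m\ge1$ and $B\to\infty$. Under AF1, $Q/L\to\sigma^2$ in mean. Under AF2, if $\log B/\log L\to\gamma$, then $Q/(L\log L)\to\Gamma(\gamma)$ in mean. The latter holds for any choice of $t_0=L^{-1/2+o(1)}$.

*Proof.* Let $Z_t=\sum_j\iint_{J_j^2}q_t$. By (1),
$$Q=\int_{t_0}^\infty\Big(\int_0^Lz_t(x)\,dx+Z_t\Big)dt .$$
Let $Z_t^h$ be the part of $Z_t$ that comes from pairs with $|x-y|\le h$. Counting pairs gives
$$EZ_t^h=2L\int_0^{h\wedge B}\Big(1-\frac rB\Big)\bar q_t(r)\,dr,\qquad E|Z_t-Z^h_t|\le2L\int_{h\wedge B}^B\bar p_t(r)\,dr. \tag{5}$$
For two such pairs $(x,y)$ and $(x',y')$, the hulls are at distance at least $|x-x'|-2h$. Counting quadruples with Lemma A.2 gives
$$\operatorname{Var}(Z_t^h)\le C(1+t)\,Lh^2(h+\log L). \tag{6}$$

*The case AF1.* For fixed $t$ and $h$, (5) and (6) show that $Z_t^h/L\to2\int_0^h\bar q_t(r)\,dr$ in mean square. Likewise $L^{-1}\int_0^L z_t\to Ez_t$. Let $h\to\infty$ and integrate over $t$, using (3) for domination. The limit $\sigma^2$ is positive because $Z_t\ge0$ and $\int Ez_t\,dt>0$.

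*The case AF2, small times.* The mutation term has expectation $O(L)$ and can be ignored. Fix $\tau<\min(t_1,1)$ and $R\ge1$. For $t_0\le t\le\tau$, take $h=R/t$. By (2) and (5),
$$\int_{t_0}^\tau E|Z_t-Z_t^h|\,dt\le C(e^{-R}+\tau)L\log L. \tag{7}$$
By (6), the standard deviation of $Z_t^h$ is $o(L/t)$, uniformly in this range. Its integral over the range is therefore $o(L\log L)$.

By Lemma A.3(1), $EZ^h_t=(L/t)\phi_t+O(RL)$, where
$$\phi_t=2\int_0^{R\wedge Bt}\Big(1-\frac u{Bt}\Big)\big(a_1(t)e^{-u}+a_2(t)e^{-2u}\big)\,du .$$
If $Bt\le1$, then $\phi_t\le CBt$. If $Bt\ge1$, then $\phi_t=a+O(e^{-R}+t+(Bt)^{-1})$. Consequently
$$\frac1{L\log L}\int_{t_0}^\tau EZ_t^h\,dt=a\min(\gamma,\tfrac12)+O(e^{-R})+o(1). \tag{8}$$

*The case AF2, later times.* Fix a time $t\ge\tau$ that is not an epoch time. Fix $\varepsilon\in(0,1)$ and put $H=L^{1-\varepsilon}$. By (2) and (5),
$$E|Z_t-Z_t^H|\le C_t(\varepsilon+o(1))L\log L .$$
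By Lemma A.3(2),
$$\frac{EZ_t^H}{L\log L}\to2\beta(t)\min(\gamma,1-\varepsilon).$$

To bound the variance, cut $[0,L]$ into consecutive intervals $K_i$ of length $H$, the last possibly shorter. Let $Y_i$ be the contribution to $Z_t^H$ of the pairs whose left locus is in $K_i$. Let $\ell_\alpha$ be the length of material that lineage $\alpha$ carries in $K_i\cup K_{i+1}$. Then $|Y_i|\le C\sum_\alpha\ell_\alpha^2$ and $\sum_\alpha\ell_\alpha\le2nH$.

The sum $\sum_\alpha\ell_\alpha^3$ is the triple integral of $D_t(x,y,z)$ over $K_i\cup K_{i+1}$. Cauchy–Schwarz and Lemma A.1 therefore give
$$EY_i^2\le CH\,E\sum_\alpha\ell_\alpha^3\le C_tH^2\log^2L .$$
For $|i-i'|\ge3$, apply the second bound of Lemma A.2 to the longer of the two pairs:
$$|\operatorname{Cov}(Y_i,Y_{i'})|\le\frac{C_tH^2}{(|i-i'|-2)H}\int_0^H\!\!\int_0^H\frac{dr\,dr'}{1+\max(r,r')}\le\frac{C_tH^2}{|i-i'|-2}.$$
Thus $\operatorname{Var}(Z_t^H)\le C_tLH\log^2L=o(L^2)$.

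Letting $\varepsilon\to0$ shows that $Z_t/(L\log L)\to2\beta(t)\gamma$ in mean. By (2), $E|Z_t|\le C_\tau e^{-ct}L\log L$, so we may integrate over $t\ge\tau$. Combine the result with (7) and (8), and let $R\to\infty$ and $\tau\to0$. ∎

**Proof of Proposition 2.1.** The variance equals $EQ$ computed with $m=1$ and $t_0=0$. Under AF1 the claim is contained in Lemma A.4.

For general $w$, repeat the expectation calculations from the case AF2, which do not use $a+b>0$. Estimate (7) remains valid because $Z_t=Z_t^h$ for $t\le R/L$. The logarithmic integral in (8) now starts at $1/L$, so it contributes $a$. The later times contribute $b$. ∎

### A.3 Proofs of the Results in Sections 3 and 4

We use two standard facts about square-integrable martingales $N$ that start at zero and have continuous predictable variation.

- **Central limit theorem** (Rebolledo, 1980; Liptser and Shiryaev, 1989, Chapter 5). Suppose that along a sequence, $\langle N\rangle_\infty\xrightarrow{p}v$ for a constant $v$, and $E\sum(\Delta N)^2\mathbf 1\{|\Delta N|>\varepsilon\}\to0$ for every $\varepsilon>0$. Then $N_\infty\xrightarrow{d}N(0,v)$.
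- **Fourth moments** (Burkholder, 1973). $E\sup|N|^4\le CE\big[\langle N\rangle_\infty^2+\sum|\Delta N|^4\big]$.

Give an event $e$ the size $W=\int_0^L|\Delta_e(x)|\,dx$, and give a mutation the size $W=|w(A)|$. In both cases $\sum_j|\Delta N^j|\le W$. Sums of functions of $W$ below run over the events and mutations that occur after $t_0$.

**Lemma A.5.** $E\sum W^2=O(s_L^2)$, and $E\sum W^2\mathbf 1\{W>\varepsilon s_L\}=o(s_L^2)$ for every $\varepsilon>0$.

*Proof.* Mutations have bounded size and contribute $O(L)$ to the first sum. Events contribute $\int_{t_0}^\infty\iint\bar p_t(|x-y|)\,dx\,dy\,dt$. The first claim follows from (2) and (3).

Let $C_0$ bound $|\Delta_e(x)|$. In $W^2=\iint|\Delta_e(x)\Delta_e(y)|$, the pairs with $|x-y|\le h$ contribute at most $2C_0hW$. Hence
$$W^2\,\mathbf 1\{W>4C_0h\}\le2\iint_{|x-y|>h}|\Delta_e(x)\Delta_e(y)|\,dx\,dy. \tag{9}$$
Under AF1, take $h=\varepsilon s_L/(4C_0)$ and use (3).

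Under AF2, first consider $t_0\le t\le\tau$ and take $h=R/t$, which is $o(s_L)$ uniformly. By (9) and (2), these times contribute at most $C(e^{-R}+\tau)L\log L$ for large $L$.

For $t\ge\tau$, an event with $\Delta_e$ nonzero at three loci requires a lineage that carries all three. It also requires that none of them has reached its common ancestor. Condition at time $t-\tau$ and apply Lemma A.1. The expected sum of $W^3$ over the events after $\tau$ is then at most $C_\tau L\log^2L$. Dividing by $\varepsilon s_L$ gives $o(s_L^2)$. Finally let $R\to\infty$ and $\tau\to0$. ∎

**Proof of Proposition 3.1.** Take $m=1$. Lemmas A.4 and A.5 verify the hypotheses of the central limit theorem for $N^1/s_L$, with $v=1$. By (4), $S_L-\mu L=N^1_\infty+o_p(s_L)$. ∎

**Proof of Proposition 3.2.** We have
$$\frac{m-1}m\hat V_m=\sum_jM_\infty(J_j)^2-\frac{(S_L-\mu L)^2}m .$$
The last term is $o_p(s_L^2)$. By (4) and Lemma A.4, it suffices to show that
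$$\sum_j(N^j_\infty)^2-Q=o_p(s_L^2). \tag{10}$$

Fix $K$ and divide the blocks into $K$ consecutive groups of nearly equal size. Each group is a copy of the model of length $(1+o(1))L/K$. By Lemma A.4, the sum of $\langle N^j\rangle_\infty$ over each group is at most $(C/K+o_p(1))s_L^2$. Since $K$ is arbitrary,
$$\max_j\langle N^j\rangle_\infty=o_p(s_L^2).$$

Choose $\eta=\eta_L\to0$ so slowly that two properties hold. First, this maximum is below $\eta^2s_L^2$ with probability tending to one. Second, Lemma A.5 holds with $\varepsilon=\eta$.

Remove from each $N^j$ the compensated sum of its jumps with $W>\eta s_L$. This changes the vector $(N^j_\infty)_j$ by $o_p(s_L)$ in Euclidean norm, and it changes $Q$ by $o_p(s_L^2)$. We may therefore assume that $W\le\eta s_L$.

Stop all the martingales when $\max_j\langle N^j\rangle$ reaches $\eta^2s_L^2$. The fourth-moment inequality gives
$$E\sum_j\sup|N^j|^4\le C\eta^2s_L^2\,E\sum W^2=O(\eta^2s_L^4).$$
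Stop them also when $\max_j|N^j|$ exceeds $\eta^{1/3}s_L$. With probability tending to one, neither stopping occurs.

The stopped process $\sum_j\big((N^j)^2-\langle N^j\rangle\big)$ is a martingale of finite variation. Its jumps are at most $3\eta^{1/3}s_LW$ in absolute value. By Lemma A.5, its second moment is $O(\eta^{2/3}s_L^4)$. This proves (10). ∎

**Proof of Theorem 3.1.** Combine Propositions 3.1 and 3.2 by Slutsky's theorem. When $\gamma=0$, we have $\hat V_m/s_L^2\xrightarrow{p}0$, while the limit of the numerator has no atom at zero. ∎

**Proof of Proposition 4.1.** For fixed $m$, Lemma A.4 applied to each block gives $\langle N^j\rangle_\infty/s_L^2\xrightarrow{p}1/m$. For $j\ne j'$, identity (1) gives
$$E\big|\langle N^j,N^{j'}\rangle_\infty\big|\le\int_{t_0}^\infty\!\!\int_0^L r\,\bar p_t(r)\,dr\,dt .$$
Under AF1 this is $o(L)$, by (3) and dominated convergence. Under AF2 it is $O(t_0^{-1}+L)$, by (2). In both cases it is $o(s_L^2)$.

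Apply the central limit theorem to linear combinations of the $N^j$, using Lemma A.5 and (4). The variables $\sqrt m\,M_\infty(J_j)/s_L$ converge jointly to independent standard normals. Since $T_m$ is their Student statistic, part 1 follows.

Part 2 follows from Proposition 3.2, because $2\Gamma(3/4)-\Gamma(1/2)=\Gamma(1)$ and $2\sigma^2-\sigma^2=\sigma^2$. ∎
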